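\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Derived equivalences for Cherednik algebras]{A short proof of derived equivalences for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\param}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Obar}{\overline{\mathcal{O}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\KZ}{\operatorname{KZ}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\loc}{\operatorname{loc}}
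\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $W$ be a complex reflection group. Losev proved Rouquier's conjecture that an integral shift of the Cherednik parameter changes neither the derived category of $\OCat$ nor its KZ functor. We give a shorter proof, which uses only the basic theory of category $\OCat$. The two Cherednik algebras turn out to be commensurable inside the differential operators on the regular locus, and this yields an explicit bimodule. A calculation in one variable then shows that the bimodule defines a derived equivalence for all parameters outside a subset of codimension two.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Cherednik algebras and KZ functors}
Let $W$ be a complex reflection group acting on a vector space $\h$. The rational Cherednik algebras $H_c$ of \cite{EG} are indexed by the space $\param$ of conjugation invariant functions on the set of reflections. Each of them has a highest weight category $\OCat_c$, whose objects restrict to equivariant local systems on the complement of the reflection hyperplanes. Monodromy defines an exact functor $\KZ_c$ from $\OCat_c$ to the finite dimensional modules over the Hecke algebra of $W$, see \cite{GGOR}. The Hecke algebra depends only on the class of $c$ modulo a lattice $\param_\Z\subset\param$, but $\OCat_c$ may vary within such a class.

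\subsection{Derived equivalences}
Our purpose is to reprove the following statement, conjectured in \cite[Conjecture 5.6]{R}.

\begin{Thm}[Losev, \cite{L1}]\label{Thm:main}
If $c'-c\in\param_\Z$, then there is a triangulated equivalence $\varphi:D^b(\OCat_c)\to D^b(\OCat_{c'})$ such that $\KZ_{c'}\circ\varphi\cong\KZ_c$.
\end{Thm}

Rouquier \cite[Theorem 5.5]{R} obtained abelian equivalences for compatible highest weight orders, under a restriction on the Hecke parameters. Gordon and Losev \cite{GL} treated the groups $G(\ell,1,n)$ using symplectic resolutions.

The general proof in \cite{L1} depends on the restriction functors for Harish-Chandra bimodules, the Bezrukavnikov--Etingof functors, shift isomorphisms of spherical subalgebras, quantized quiver varieties, and a family of ideals built from polynomial identities. A later approach \cite{L2} gives derived equivalences for all symplectic reflection algebras, by means of Procesi sheaves on $\Q$-factorial terminalizations.

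None of these tools is used below. What we quote about Cherednik algebras is the foundational material collected in Section \ref{S_O}. We do not address the perversity results of \cite{L1}.

\subsection{Ideas of the proof and contents}
Let $H,H'$ be Cherednik algebras with integrally shifted parameters, both embedded into $\D=D(\h^{reg})\rtimes W$, and let $\delta$ be the discriminant. In Section \ref{S_comm} we show that $\delta^NH'\delta^N\subset H$ for large $N$. So the two categories $\OCat$ produce the same local systems.

In Section \ref{S_extreme} we work over a discrete valuation ring. Standardly filtered modules are then the largest extensions of their local systems, and costandardly filtered modules are the smallest ones. Exactness of either extension can be tested along the reflection hyperplanes, where it is a question about the eigenvalues of $x\partial_x$. A single argument gives an abelian equivalence when the two orders agree and a Ringel duality when they are opposite.

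In Section \ref{S_derived} we consider the bimodule
$$B=\{b\in\D\mid \delta^NH'b\subset H\}$$
over the whole parameter space. At the generic point of any hypersurface the two orders agree or are opposite. Hence $B$ gives derived equivalences outside codimension two. A general line avoids such a set, and the theorem follows.

The overall plan is Losev's: abelian equivalences inside a chamber, Ringel duality realized by a bimodule at a generic point of a wall, and specialization in the manner of \cite{BL}. Lemmas \ref{Lem:finite} and \ref{Lem:flat} are variants of statements in \cite[Section 3.4]{L1}, and we prove them by similar methods. Standard objects are matched by the argument of \cite[Lemma 4.48]{R}. The largest extension is the shift functor of Berest and Chalykh \cite[Section 7.1]{BC}, who also examine Dunkl operators one hyperplane at a time. The idea that supports of codimension at least two can be ignored comes from \cite{L3} and \cite{RSVV}. Lines in general position are used for a related purpose in \cite[Section 3.2]{L2}. As far as we know, the construction of $B$ from commensurability and the direct comparison of exact sequences in Section \ref{S_extreme} are new. They are what shortens the proof.

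\section{Categories $\OCat$}\label{S_O}
\subsection{Dunkl operators}
For a reflection hyperplane $\Gamma$, let $\alpha_\Gamma$ be its equation and $W_\Gamma$ its pointwise stabilizer, of order $\ell_\Gamma$. For $j\in\Z/\ell_\Gamma$, let $e_{\Gamma,j}\in\C W_\Gamma$ be the idempotent of the character $\det^j$. Put $\delta=\prod_\Gamma\alpha_\Gamma^{\ell_\Gamma}\in\C[\h]^W$.

Let $\kk$ be the space of collections $k=(k_{\Gamma,j})$ that are constant on the $W$-orbits of hyperplanes. Let $\kk_\Z$ be the lattice of integer collections, and put $\bR=\C[\kk]$. A commutative noetherian $\bR$-algebra $R$ comes with elements $k_{\Gamma,j}\in R$. Set $\D_R=R\otimes D(\h^{reg})\rtimes W$. The Cherednik algebra $H_R\subset\D_R$ is generated by $R[\h]$, $W$ and the commuting operators
$$T_v=\partial_v-\sum_\Gamma\frac{\alpha_\Gamma(v)}{\alpha_\Gamma}\,a_\Gamma\quad(v\in\h),\qquad\text{where } a_\Gamma=\ell_\Gamma\sum_jk_{\Gamma,j}e_{\Gamma,j}.$$
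We have $H_R=R[\h]\otimes\C W\otimes S(\h)$ and $H_R[\delta^{-1}]=\D_R$. For the order filtration, $\gr H_R=R[\h\oplus\h^*]\rtimes W$. See \cite{EG,GGOR} or \cite[Section 3.1]{BC}. Both $H_R$ and $\D_R$ are graded by $\deg\h^*=1$, $\deg\h=-1$. When $R=\C$ corresponds to a point $k\in\kk$, we use the subscript $k$.

The algebra $H_c$ is $H_k$, where $k$ is determined by
$$a_\Gamma=\sum_{s\in W_\Gamma\setminus\{1\}}\frac{2c(s)}{\det(s)^{-1}-1}\,s.$$
The Hecke parameters are $\exp(2\pi\sqrt{-1}(k_{\Gamma,j}+j/\ell_\Gamma))$. The condition $c'-c\in\param_\Z$ says that the differences $k_{\Gamma,i}-k_{\Gamma,j}$ change by integers. Adding one constant to all $k_{\Gamma,j}$ in an orbit of hyperplanes leaves the abstract algebra unchanged and rescales the corresponding braid generators in $\KZ$. It is by this rescaling that the Hecke algebras in Theorem \ref{Thm:main} are identified. So it is enough to compare $\OCat_k$ with $\OCat_{k+\psi}$ for $\psi\in\kk_\Z$. From now on $\psi$ denotes an element of $\kk_\Z$, and a prime marks the objects defined with $k+\psi$ in place of $k$.

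\subsection{Category $\OCat$ and localization}
The category $\OCat_R$ consists of the $H_R$-modules that are finitely generated over $R[\h]$ and locally nilpotent for $\h$. It contains every graded $H_R$-module that is finitely generated over $R[\h]$. Each of its objects is a quotient of a finite sum of modules $H_R/H_R\h^n$.

For $\lambda\in\Irr(W)$ we have the graded standard and costandard modules $\Delta_R(\lambda)$ and $\nabla_R(\lambda)$. The first is free over $R[\h]$. The Euler field $\sum_i x_i\partial_{x_i}$ lies in $H_R$ and acts on $\lambda\subset\Delta_R(\lambda)$ by the scalar $c_\lambda(k)$ of $\sum_\Gamma a_\Gamma$. Here $c_\lambda$ is a linear form on $\kk$ with rational coefficients.

Put $\loc M=M[\delta^{-1}]$, and let $\Obar_R$ be the full subcategory of $\D_R$-modules of the form $\loc M$ with $M\in\OCat_R$. It is closed under subquotients, and it is the quotient of $\OCat_R$ by the $\delta$-torsion objects. The functor $\KZ$ is $\loc$ followed by the monodromy functor, and the latter does not involve $k$.

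\subsection{Test rings}
A {\it test ring} is a ring $R=\kappa[[\hbar]]$ with an injective $\C$-algebra homomorphism $\bR\to R$, where $\kappa$ is an algebraically closed extension of $\C$ of finite transcendence degree. Its {\it center} is the induced point $\bar k\in\kk(\kappa)$. We write $K=R[\hbar^{-1}]$. We need two kinds of test rings.
\begin{itemize}
\item Every point of $\kk$ is the center of a test ring with $\kappa=\C$. To get one, add algebraically independent elements of $\hbar\C[[\hbar]]$ to the coordinates of the point.
\item Let $f\in\bR$ be irreducible. Complete the local ring $\bR_{(f)}$ and extend its residue field to an algebraic closure. This gives a test ring $R_f$, which is faithfully flat over $\bR_{(f)}$.
\end{itemize}
The field $\kappa$ is isomorphic to $\C$ over $\overline{\Q}$, and $(W,\h)$ is defined over $\overline{\Q}$. So algebraic results proved over $\C$ hold over $\kappa$.

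We will use the following standard facts. In (O1) and (O2), $R$ is a test ring or $\C$; in the latter case $\bar k=k$. In (O3)--(O5), $R$ is a test ring.

\smallskip
(O1) The category $\OCat=\OCat_R$ is a highest weight category over $R$ for any order such that $\lambda<\mu$ whenever $c_\lambda(\bar k)-c_\mu(\bar k)\in\Z_{>0}$, see \cite[Theorem 2.19]{GGOR}, \cite[Theorem 5.2]{R}. Let $\OCat^+$ and $\OCat^-$ be the exact categories of standardly and of costandardly filtered objects. We recall some general theory from \cite[Section 4.1]{R}, \cite[Section 2.3]{RSVV}. The objects of $\OCat^\pm$ are flat over $R$. The projectives of $\OCat^+$ are those of $\OCat$, and the projectives of $\OCat^-$ are the tilting objects, that is, the objects of $\OCat^+\cap\OCat^-$. The category $D^b(\OCat)$ is the bounded homotopy category of projectives, and also that of tilting objects. For a total order, a standard filtration can be arranged with the larger labels at the bottom, and a costandard one with the smaller labels at the bottom.

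\smallskip
(O2) We have $\Ext^i_{H_R}(\Delta(\lambda),\nabla(\mu))=0$ for $i>0$, see \cite[Section 2.3.2]{GGOR}, just as in $\OCat$. The standard objects generate $D^b(\OCat)$, and so do the costandard ones. Hence $D^b(\OCat)$ is the full subcategory of the derived category of $H_R$-modules formed by the complexes with bounded cohomology in $\OCat$.

\smallskip
(O3) The category $\OCat_K$ is semisimple, with simple objects $\Delta_K(\lambda)\cong\nabla_K(\lambda)$, see \cite[Corollary 2.20]{GGOR}. In particular, its objects are free over $K[\h]$.

\smallskip
(O4) Let $Q\in\OCat$ be the sum of the projective covers of the simple objects $L$ with $\loc L\neq0$. Then $Q$ is tilting. This is \cite[Proposition 5.21]{GGOR} modulo $\hbar$, and it lifts to $R$ by \cite[Proposition 4.30]{R}. The conditions $\loc M=0$ and $\Hom(Q,M)=0$ are equivalent: this is clear when $\hbar M=0$, and both can be tested on $M/\hbar M$ by Nakayama's lemma and (O3). Therefore $\Obar\cong\End(Q)^{op}\operatorname{-mod}$, and $\loc Q$ is the minimal projective generator of $\Obar$.

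\smallskip
(O5) Let $i\in\{0,1\}$ and $N\in\OCat^-$. If $L\in\OCat$ has finite length and its support in $\h_\kappa$ has codimension $>i$, then $\Ext^i_\OCat(N,L)=0$. Indeed, we may assume that $N$ is costandard and $L$ is simple, and then reduce modulo $\hbar$. The graded duality of \cite[Section 4.2]{GGOR} preserves dimensions of supports and turns costandard modules into standard ones. So the claim becomes $\Ext^i(L,\Delta)=0$. The corresponding group vanishes over $\kappa[\h]$, because $\Delta$ is free. This settles $i=0$. For $i=1$ it shows that any extension is split by its $\delta$-torsion submodule.

\section{Commensurability}\label{S_comm}
\subsection{Main result}
In this section $R$ is arbitrary, and we omit it from the notation. Fix $N$ such that $N\geqslant\ell_\Gamma|\psi_{\Gamma,j}|$ for all $\Gamma$ and $j$.

\begin{Prop}\label{Prop:comm}
We have $\delta^NH'\delta^N\subset H$ and $\delta^NH\delta^N\subset H'$.
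\end{Prop}

\begin{Cor}\label{Cor:same}
We have $\Obar=\Obar{}'$.
\end{Cor}
\begin{proof}
By symmetry and closure under quotients, it suffices to show that $\loc M\in\Obar{}'$ for $M=H/H\h^n$. The graded $H'$-submodule $H'\delta^NM$ of $\loc M$ lies between $\delta^NM$ and $\delta^{-N}M$. So it belongs to $\OCat'$, and its localization is $\loc M$.
\end{proof}

\subsection{Operators near a hyperplane}\label{SS_local}
Fix $\Gamma$ and drop it from $\ell_\Gamma$, $k_{\Gamma,j}$, $\psi_{\Gamma,j}$, $e_{\Gamma,j}$. Complete $x=\alpha_\Gamma$ to a system of linear coordinates by $W_\Gamma$-invariant functions $z_i$. Put
$$\theta=x\partial_x,\qquad y=x^{-1}(\theta-a_\Gamma),\qquad e=e_0,\qquad \omega(m)=m+\ell k_m\quad(m\in\Z).$$
For a finite set $I\subset\Z$, let $p_I=\prod_{m\in I}(\theta-\omega(m))$. Since $e_m=x^{-m}ex^m$, we have $x^{m+1}yx^{-m}e=(\theta-\omega(m))e$. Multiplying these identities gives
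\begin{equation}\label{eq:rank1}
x^ty^{t-s}x^{-s}e=p_{[s,t)}\,e\qquad(s\leqslant t).
\end{equation}
The shift by $\psi$ only renumbers the elements $\omega(m)$. Namely, $m\mapsto m-\ell\psi_m$ is a permutation of $\Z$, and
\begin{equation}\label{eq:renumber}
\omega'(m-\ell\psi_m)=\omega(m).
\end{equation}

Let $R[\h]_\Gamma$ be obtained from $R[\h]$ by inverting the equations of the other reflection hyperplanes. Let $\A\subset\D$ be the algebra generated by $R[\h]_\Gamma$, $W_\Gamma$, the $\partial_{z_i}$ and $y$. For $f\in R[\h]_\Gamma$ we have $[y,f]\in R[\h]_\Gamma W_\Gamma$. So $\A$ is spanned by the products $fg\,\partial_z^\beta y^r$ with $f\in R[\h]_\Gamma$ and $g\in W_\Gamma$.

Modulo $R[\h]_\Gamma W$, the operators $T_v$ span the same space as $y$ and the $\partial_{z_i}$. It follows that $\A W$ is stable under right multiplication by $H$, and that $R[\h]_\Gamma H$ is stable under left multiplication by $\A$. Both contain $W$, so
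\begin{equation}\label{eq:local}
R[\h]_\Gamma H=\A W.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Prop:comm}]
By symmetry we need only the first inclusion. As $H$ is free over $R[\h]$, it equals $\bigcap_\Gamma R[\h]_\Gamma H$. In view of (\ref{eq:local}) and the invariance of $\delta$, it is enough to show that $x^N(y')^rx^N\in\A$ for all $r\geqslant0$. Take $s\in\Z$ and put $t=s+r$. By (\ref{eq:rank1}),
$$x^N(y')^rx^Ne_{s+N}=x^{N-t}\,p'_{[s,t)}\,x^{s+N}e_{s+N}.$$
If $r\leqslant2N$, this lies in $x^{2N-r}R[\theta]W_\Gamma$. If $r>2N$, then $p_{[s+N,t-N)}$ divides $p'_{[s,t)}$ by (\ref{eq:renumber}). Applying (\ref{eq:rank1}) again, we see that the element lies in $R[\theta]\,y^{r-2N}e_{s+N}$. In both cases it belongs to $\A$, since $\theta=xy+a_\Gamma\in\A$. Now sum over $s$ modulo $\ell$.
\end{proof}

\section{Equal and opposite orders}\label{S_extreme}
\subsection{Main result}
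Let $\Xi$ be the finite set of nonzero linear forms among $c_\lambda-c_\mu$ and $k_{\Gamma,i}-k_{\Gamma,j}$. Say that points $\bar k$ and $\bar k+\psi$ of $\kk(\kappa)$ are {\it aligned} if
$$\phi(\bar k)\,\phi(\bar k+\psi)\geqslant0\quad\text{for all }\phi\in\Xi\text{ with }\phi(\bar k)\in\Q.$$
Say that they are {\it opposed} if all these products are $\leqslant0$.

Throughout this section $R$ is a test ring with center $\bar k$, and we omit the subscript $R$. We fix a sign $\epsilon$. We assume that $\bar k$ and $\bar k+\psi$ are aligned if $\epsilon=+$, and opposed if $\epsilon=-$.

\begin{Thm}\label{Thm:extreme}
There is an $R$-linear equivalence of exact categories $F:\OCat^+\to(\OCat')^\epsilon$ such that $\loc\circ F\cong\loc$.
\end{Thm}

\begin{Cor}\label{Cor:aligned}
If $k,k+\psi\in\kk$ are aligned, then there is an equivalence $\OCat_k\cong\OCat_{k+\psi}$ that intertwines the KZ functors.
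\end{Cor}
\begin{proof}
Choose a test ring with $\kappa=\C$ and center $k$. The functor $F$ identifies the projectives of $\OCat$ and $\OCat'$. So it extends to an $R$-linear equivalence $\OCat\to\OCat'$, which commutes with the exact functor $\loc$. Restrict this equivalence to the objects killed by $\hbar$.
\end{proof}

\subsection{The largest and the smallest extensions}
Let $\Lat$ be the category of objects of $\Obar=\Obar{}'$ without $\hbar$-torsion. An {\it extension} of $V\in\Lat$ is an $H$-submodule $M\subset V$ with $M\in\OCat$ and $\loc M=V$. By (O3), the module $M_K\subset V_K$ is the same for all extensions $M$, and it depends exactly and functorially on $V$. Also by (O3), every $R$-flat $M\in\OCat$ is an extension of $\loc M$.

Put $j_+V=V\cap M_K$. This module lies in the reflexive hull of $M$ over $R[\h]$, because no prime of height one contains both $\hbar$ and $\delta$. So it is finitely generated, and it is the largest extension. It is the only extension $M$ such that $V/M$ has no $\hbar$-torsion.

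Let $j_-V$ be the sum of the images of all maps $Q\to j_+V$. By (O4) this is the smallest extension. It is the only extension that has no nonzero $\delta$-torsion quotients.

The objects of $\OCat^+$ are free over $R[\h]$, and those of $\OCat^-$ have no nonzero $\delta$-torsion quotients by (O5). Hence
\begin{equation}\label{eq:recover}
M=j_\pm\loc M\qquad\text{for }M\in\OCat^\pm.
\end{equation}

We say that a complex in $\OCat$ is {\it exact along} $\Gamma$ if its homology vanishes at the prime $(\hbar,\alpha_\Gamma)$ of $R[\h]$.

\begin{Lem}\label{Lem:depth}
Let $\Sigma=(0\to V_1\to V_2\to V_3\to0)$ be an exact sequence with terms in $\Lat$, and put $M_i=j_\pm V_i$. Suppose that $M_1,M_3\in\OCat^\pm$ and that $j_\pm\Sigma$ is exact along every $\Gamma$. Then $j_\pm\Sigma$ is exact.
\end{Lem}
\begin{proof}
The homology of $j_\pm\Sigma$ is killed by powers of $\hbar$ and of $\delta$. So it has finite length, and by assumption its support has codimension at least $2$ in $\h_\kappa$. This means codimension at least $3$ in $\operatorname{Spec}R[\h]$.

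The functor $j_+$ is left exact, so in the case of $j_+$ we must show that the cokernel $L$ of $M_2/M_1\hookrightarrow M_3$ is zero. We compute $\Ext$ over $R[\h]$. Since $\Hom(L,M_3)=0$, the group $\Hom(L,L)$ embeds into $\Ext^1(L,M_2/M_1)$. The latter sits between $\Ext^1(L,M_2)$ and $\Ext^2(L,M_1)$. The first of these vanishes because $(\hbar,\delta)$ is a regular sequence on $M_2$. The second vanishes because $M_1$ is free and the support of $L$ has codimension at least $3$. Thus $L=0$.

The functor $j_-$ preserves injections and surjections. So in the case of $j_-$ we have an exact sequence $0\to L\to M_2/M_1\to M_3\to0$, where $L$ is the only homology. It splits by (O5). Hence $L$ is a $\delta$-torsion quotient of $M_2$, and $L=0$.
\end{proof}

\subsection{Exactness along a hyperplane}
\begin{Lem}\label{Lem:hyperplane}
Let $\Sigma$ be a short exact sequence with terms in $\Lat$. Then $j_+\Sigma$ is exact along $\Gamma$ if and only if $j'_\epsilon\Sigma$ is.
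\end{Lem}
\begin{proof}
We use the notation of Section \ref{SS_local}. Let $\Lambda$ be the localization of $R[z]$ at $(\hbar)$, and write $\hat M=\Lambda[[x]]\otimes_{R[\h]}M$. The ring $\Lambda[[x]]$ is faithfully flat over $R[\h]_{(\hbar,x)}$, so exactness along $\Gamma$ means exactness after this completion.

{\it Step 1}. Let $M$ be an extension of $V\in\Lat$. The operators $\partial_x,\partial_{z_i}$ and the group $W_\Gamma$ act on $\hat V=\hat M[x^{-1}]$. By (\ref{eq:local}), $\hat M$ is stable under $y$ and the $\partial_{z_i}$. Put
$$U=e\hat V,\qquad U^t=ex^t\hat M=x^te_t\hat M\quad(t\in\Z).$$
This is a complete, exhaustive, decreasing filtration of $U$. By (\ref{eq:rank1}), the operator $\theta-\omega(m)$ maps $U^m$ into $U^{m+1}$.

For $a\in\kappa$, consider the finite set $I=\{m\mid\omega(m)\equiv a\bmod\hbar\}$. Let $U_a$ be the kernel of $p_I$ on $U$, and put $U^t_a=U^t\cap U_a$. Apply the Chinese remainder theorem to the action of $R[\theta]$ on $U^t/U^r$ and let $r\to\infty$. We get $U^t=\prod_aU^t_a$, where $\theta-\omega(m)$ is invertible on $U^t_a$ for $m\notin I$. In particular $U=U_a\oplus p_IU$, so $U_a$ is an exact functor of $V$.

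The filtration of $U_a$ jumps only at indices in $I$. Write $p_{\geqslant t}=p_{I\cap[t,\infty)}$ and $p_{<t}=p_{I\cap(-\infty,t)}$, viewed as operators on $U_a$. Then
\begin{equation}\label{eq:sandwich}
p_{<t}U_a\subset U^t_a\subset\ker p_{\geqslant t}.
\end{equation}

{\it Step 2}. We claim that $U^t_a=\ker p_{\geqslant t}$ for $M=j_+V$. The elements $\omega(m)\in R$ are pairwise distinct, because $\bR$ embeds into $R$. So the ideal $(p_{<t},p_{\geqslant t})$ of $R[\theta]$ contains a power of $\hbar$, and this power kills $\ker p_{\geqslant t}/p_{<t}U_a$. The claim follows because $\hat V/\hat M$ has no $\hbar$-torsion.

{\it Step 3}. We claim that $U^t_a=p_{<t}U_a$ for $M=j_-V$. For every $n\geqslant0$, minimality and (\ref{eq:local}) give $M=H\delta^nM\subset\A\delta^nM$. The sum $\sum_{r\geqslant0}y^rx^n\hat M$ contains $\delta^nM$ and is stable under $\A$ and $\Lambda[[x]]$. So it equals $\hat M$. By (\ref{eq:rank1}) we have $ex^ty^r=p_{[t-r,t)}\,ex^{t-r}$, whence
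$$U^t_a=\sum_{s\leqslant t}p_{[s,t)}\,U^{s+n}_a.$$
We may assume $I\neq\varnothing$, and we take $n\geqslant\max I-\min I$. If $s>\min I$, then $U_a^{s+n}=0$. If $s\leqslant\min I$, then $p_{<t}$ divides $p_{[s,t)}$. Together with (\ref{eq:sandwich}) this proves the claim.

{\it Step 4}. The sequence $j_\pm\Sigma$ is exact along $\Gamma$ if and only if all the induced sequences of spaces $U^t_a$ are exact. For $j_+$ this says that every functor $\ker p_{\geqslant t}$ is exact on $\Sigma$. For $j_-$ it says the same about every $\ker p_{<t}$, since $U_a$ is an exact functor and $p_{<t}U_a\cong U_a/\ker p_{<t}$.

Now replace $k$ by $k+\psi$. By (\ref{eq:renumber}), the set $\{\omega(m)\mid m\in I\}$ and the space $U_a$ stay the same, and only the numbering changes. Take $m_1\neq m_2$ in $I$, and put $m_i'=m_i-\ell\psi_{m_i}$ and $\phi=k_{m_2}-k_{m_1}$. Then
$$m_1-m_2=\ell\,\phi(\bar k),\qquad m'_1-m'_2=\ell\,\phi(\bar k+\psi).$$
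Both are nonzero integers, and $\phi\in\Xi$. So the renumbering preserves the order on $I$ if $\epsilon=+$ and reverses it if $\epsilon=-$. As $t$ varies, the polynomials $p_{\geqslant t}$ are therefore exactly the $p'_{\geqslant t}$ in the first case and the $p'_{<t}$ in the second.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:extreme}}
{\it Step 1}. We match the labels. By (O3) and Corollary \ref{Cor:same}, there is a permutation $\lambda\mapsto\lambda'$ of $\Irr(W)$ with $\loc\Delta_K(\lambda)\cong\loc\Delta'_K(\lambda')$. Comparing eigenvalues of the Euler field, we get $c_\lambda(k)-c_{\lambda'}(k+\psi)\in\Z$. This holds in $\bR\subset K$, so $c_\lambda=c_{\lambda'}$ as linear forms.

Put $\lambda<\mu$ if $\phi=c_\lambda-c_\mu$ satisfies $\phi(\bar k)+\epsilon\,\phi(\bar k+\psi)\in\Q_{>0}$, and refine this to a total order. By (O1) and our assumption, it is a highest weight order for $\OCat$. Transport it along $\lambda\mapsto\lambda'$. The result is a highest weight order for $\OCat'$ if $\epsilon=+$, and the reverse of one if $\epsilon=-$.

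{\it Step 2}. Let $E(\lambda)=\Delta'(\lambda')$ if $\epsilon=+$, and $E(\lambda)=\nabla'(\lambda')$ if $\epsilon=-$. We claim that $\loc\Delta(\lambda)\cong\loc E(\lambda)$.

By (O4) and Corollary \ref{Cor:same}, we can identify $\loc Q$ and $\loc Q'$; call this object $V$. The tilting object $Q$ is filtered by sums of copies of the $\Delta(\lambda)$. The tilting object $Q'$ is filtered by sums of copies of the $E(\lambda)$. By Step 1, both filtrations can be arranged with the larger $\lambda$ at the bottom. The two resulting filtrations of $V$ agree on the semisimple module $V_K$, and their subquotients have no $\hbar$-torsion. So they coincide.

Every $\lambda$ occurs, because $\Hom(Q,\nabla(\lambda))\neq0$. The objects $\loc\Delta(\lambda)$ and $\loc E(\lambda)$ are indecomposable, so the claim follows from the Krull--Schmidt theorem in $\Obar$.

{\it Step 3}. Put $F=j'_\epsilon\circ\loc$. By Step 2 and (\ref{eq:recover}), we have $F\Delta(\lambda)\cong E(\lambda)$.

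Take a short exact sequence in $\OCat^+$ whose outer terms are sent by $F$ into $(\OCat')^\epsilon$, and let $\Sigma$ be its localization. The sequence $j_+\Sigma$ is the original one, so it is exact. By Lemmas \ref{Lem:hyperplane} and \ref{Lem:depth}, $j'_\epsilon\Sigma$ is exact too. Induction on the length of a standard filtration now shows that $F$ is an exact functor $\OCat^+\to(\OCat')^\epsilon$.

The same argument shows that $j_+\circ\loc$ is an exact functor $(\OCat')^\epsilon\to\OCat^+$. The two functors commute with $\loc$, and they are mutually inverse by (\ref{eq:recover}). \qed

\section{Derived equivalences}\label{S_derived}
\subsection{Main result}
In this section $H,H',\D$ without subscripts are the algebras over $\bR$. Set
$$B=\{b\in\D\mid\delta^NH'b\subset H\}.$$
This is a graded $H'$-$H$-bimodule. By Proposition \ref{Prop:comm},
$$\delta^NH\subset B\subset\delta^{-N}H.$$
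Hence $\D\otimes_{H'}B=\D$, and $B$ is a finitely generated right $H$-module. Since $\gr B\subset\delta^{-N}\gr H=\delta^{-N}\gr H'$, it is also a finitely generated left $H'$-module. Finally, $\D/B$ is torsion free over $\bR$, because $\D/H$ is.

Choose a resolution $\B\to B$ by free $H'\otimes_\bR H^{op}$-modules. For an $\bR$-algebra $R$ put $\B_R=\B\otimes_\bR R$, and consider the adjoint functors
$$\Phi_R=\B_R\otimes_{H_R}\bullet,\qquad\Psi_R=\Hom_{H'_R}(\B_R,\bullet)$$
between the derived categories of $H_R$-modules and of $H'_R$-modules. The algebras $H,H'$ are noetherian of finite global dimension, so $B$ is perfect on either side. Therefore these functors preserve boundedness. For the same reason $\Phi_\bR$ and $\Psi_\bR$, together with their unit and counit, commute with the base change $\bullet\otimes^L_\bR R$.

\begin{Thm}\label{Thm:codim2}
There is a Zariski closed subset $Y\subset\kk$ of codimension at least $2$, depending on $\psi$, with the following property. For $k\notin Y$, the functor $\Phi_k$ restricts to an equivalence $D^b(\OCat_k)\to D^b(\OCat_{k+\psi})$ that intertwines the KZ functors.
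\end{Thm}

\subsection{Tor's and Ext's}
Put $Z=\bR[\h]^W$ and $Z_R=R[\h]^W$.

\begin{Lem}\label{Lem:finite}
Let $M$ be a graded $H$-module and $M'$ a graded $H'$-module, both finitely generated over $\bR[\h]$. Then $\Tor^H_i(B,M)$ and $\Ext^i_{H'}(B,M')$ are graded and finitely generated over $\bR[\h]$.
\end{Lem}
\begin{proof}
The gradings are clear. Consider the $Z$-$H$-bimodules $C$, central over $\bR$, that are finitely generated over $H$ and on which each $\operatorname{ad}z$ with $z\in Z$ is locally nilpotent. This class contains $B$ and $H$, and it is closed under subquotients. We show by induction on $i$ that $\Tor_i^H(C,M)$ is finitely generated over $Z$ for all such $C$.

A nonzero $C$ contains a nonzero element that commutes with $Z$. So $C$ has a finite filtration with subquotients $H/J$, where $J\subset H$ is a $Z$-$H$-subbimodule. Now $(H/J)\otimes_HM$ is a quotient of $M$, and for $i>0$ the module $\Tor_i^H(H/J,M)$ embeds into $\Tor^H_{i-1}(J,M)$. This completes the induction.

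For $\Ext$, use $H'$-$Z$-bimodules in the same way. Here $\Hom_{H'}(H'/J,M')$ embeds into $M'$, and $\Ext^i_{H'}(H'/J,M')$ is a quotient of $\Ext^{i-1}_{H'}(J,M')$ for $i>0$.
\end{proof}

Let $R$ be a test ring or $\C$. By Lemma \ref{Lem:finite} and base change, $\Phi_R$ and $\Psi_R$ send standard modules to complexes with cohomology in $\OCat'_R$ and $\OCat_R$, respectively. By (O2), they restrict to an adjoint pair of functors between $D^b(\OCat_R)$ and $D^b(\OCat'_R)$.

\begin{Lem}\label{Lem:flat}
Let $R$ be a test ring, and let $P\in\OCat_R$ be projective. Let $C$ be a $Z_R$-$H_R$-bimodule that is a directed union of subbimodules finitely generated over $Z_R\otimes S(\h)$. Then $\Tor_i^{H_R}(C,P)=0$ for $i>0$.
\end{Lem}
\begin{proof}
We may assume that $C$ itself is finitely generated over the commutative noetherian ring $Z_R\otimes S(\h)$. By the Artin--Rees lemma, the inverse system
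$$\Tor^{H_R}_i(C,H_R/H_R\h^n)=\Tor_i^{S(\h)}(C,S(\h)/(\h^n))$$
is essentially zero: for each $n$, the transition map from some level $n'\geqslant n$ to the level $n$ vanishes. Choose a surjection $(H_R/H_R\h^n)^{\oplus r}\to P$. Its composition with the transition map from $(H_R/H_R\h^{n'})^{\oplus r}$ splits, as $P$ is projective. So the identity of $P$ induces zero on $\Tor_i^{H_R}(C,P)$.
\end{proof}

\subsection{Points of codimension one}
\begin{Prop}\label{Prop:codim1}
Let $f\in\bR$ be irreducible and let $R=R_f$. Then $\Phi_R:D^b(\OCat_R)\to D^b(\OCat'_R)$ is an equivalence.
\end{Prop}
\begin{proof}
If $\phi\in\Xi$ and $\phi(\bar k)=r\in\Q$, then $f$ is proportional to $\phi-r$. So all such forms $\phi$ are proportional to one another. Hence $\bar k$ and $\bar k+\psi$ are aligned or opposed, and Theorem \ref{Thm:extreme} applies.

Let $P\in\OCat_R$ be projective. Then $FP$ is projective in $(\OCat'_R)^\epsilon$, which means that it is projective or tilting in $\OCat'_R$. In either case it is standardly filtered, so $FP=j'_+\loc P$ by (\ref{eq:recover}).

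The ring $R$ is flat over $\bR_{(f)}$, and $\D/B$ becomes flat over $\bR_{(f)}$ after localization. So $\B_R$ is a resolution of $B_R=B\otimes_\bR R$, and $C=\D_R/B_R$ has no $\hbar$-torsion. Each $\delta^{-n}H_R$ is finitely generated over $Z_R\otimes S(\h)$. Therefore Lemma \ref{Lem:flat} applies to $B_R$, $C$ and $C/\hbar C$. It shows that $\Phi_RP=B_R\otimes_{H_R}P$, that this module embeds into $\loc P$, and that the quotient $C\otimes_{H_R}P$ has no $\hbar$-torsion. Thus
$$\Phi_RP=j'_+\loc P=FP,$$
functorially in $P$.

So $\Phi_R$ restricts to an equivalence from the projectives of $\OCat_R$ onto the projectives, or onto the tilting objects, of $\OCat'_R$. Each of these classes generates its derived category and has no higher self-extensions. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:codim2}}
Let $X$ be the direct sum, over all $\lambda$, of the cohomology of the cones of
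$$\Delta_\bR(\lambda)\to\Psi_\bR\Phi_\bR\Delta_\bR(\lambda),\qquad\Phi_\bR\Psi_\bR\Delta'_\bR(\lambda)\to\Delta'_\bR(\lambda).$$
By Lemma \ref{Lem:finite}, $X$ is finitely generated over $\bR[\h]$. Let $Y\subset\kk$ be the zero set of its annihilator in $\bR$.

For an irreducible $f$, Proposition \ref{Prop:codim1} gives $X\otimes_\bR R_f=0$, and hence $X\otimes_\bR\bR_{(f)}=0$. By finite generation, $X$ is killed by an element of $\bR\setminus(f)$. So $Y$ contains no hypersurface.

Now let $k\notin Y$. The cones vanish after base change to $k$, so the unit and the counit of $(\Phi_k,\Psi_k)$ are isomorphisms on standard modules. These generate the derived categories, so $\Phi_k$ is an equivalence.

It remains to compare the KZ functors. Put $B_k=H^0(\B_k)$. Since $\D\otimes_{H'}B=\D$ is flat over $\bR$, the complex $\D_k\otimes_{H'_k}\B_k$ is a resolution of $\D_k\otimes_{H'_k}B_k=\D_k$. For a bounded complex $P$ of projectives in $\OCat_k$, consider the natural morphism
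$$\Phi_kP\to B_k\otimes_{H_k}P.$$
Its target is a complex in $\OCat_{k+\psi}$ whose termwise localization is $\loc P$. Its cone has $\delta$-torsion cohomology, because $\D_k$ is flat over $H_k$. Applying $\KZ$, we get a functorial isomorphism $\KZ(\Phi_kP)\cong\KZ(P)$. \qed

\subsection{Proof of Theorem \ref{Thm:main}}
For two points of $\kk$ with difference in $\kk_\Z$, write $k\sim\tilde k$ if there is an equivalence $D^b(\OCat_k)\cong D^b(\OCat_{\tilde k})$ intertwining the KZ functors. Given $k_1,k_2\in\kk$ with $k_1-k_2\in\kk_\Z$, we must show that $k_1\sim k_2$.

Choose $\psi\in\kk_\Z$ on which no $\phi\in\Xi$ vanishes, and let $Y$ be as in Theorem \ref{Thm:codim2}. The closure of $Y+\C\psi$ is a proper subvariety of $\kk$.

For $i=1,2$, consider the real points $\eta$ of $\kk$ such that $\phi(\eta)\phi(k_i)>0$ for all $\phi\in\Xi$ with $\phi(k_i)\in\Q\setminus\{0\}$. They form an open cone, which contains the real part of $k_i$. The lattice points of a nonempty open cone are Zariski dense in $\kk$. So we can pick such a lattice point $\eta_i$ with $\tilde k_i=k_i+\eta_i\notin Y+\C\psi$.

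The points $k_i$ and $\tilde k_i$ are aligned, and the line $\tilde k_i+\C\psi$ misses $Y$. By Corollary \ref{Cor:aligned} and Theorem \ref{Thm:codim2},
$$k_i\sim\tilde k_i\sim\tilde k_i+\psi\sim\dots\sim\tilde k_i+m\psi$$
for every $m\geqslant0$. For large $m$, each $\phi(\tilde k_i+m\psi)$ that is rational has the sign of $\phi(\psi)$. So $\tilde k_1+m\psi$ and $\tilde k_2+m\psi$ are aligned, and Corollary \ref{Cor:aligned} gives $k_1\sim k_2$. \qed

\begin{thebibliography}{GGOR}
\bibitem[BC]{BC} Yu. Berest, O. Chalykh, {\it Quasi-invariants of complex reflection groups}. Compos. Math. 147 (2011), 965--1002.
\bibitem[BL]{BL} R. Bezrukavnikov, I. Losev, {\it Etingof's conjecture for quantized quiver varieties}. Invent. Math. 223 (2021), 1097--1226.
\bibitem[EG]{EG} P. Etingof, V. Ginzburg, {\it Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}. Invent. Math. 147 (2002), 243--348.
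\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, {\it On the category $\OCat$ for rational Cherednik algebras}. Invent. Math. 154 (2003), 617--651.
\bibitem[GL]{GL} I. Gordon, I. Losev, {\it On category $\OCat$ for cyclotomic rational Cherednik algebras}. J. Eur. Math. Soc. 16 (2014), 1017--1079.
\bibitem[L1]{L1} I. Losev, {\it Derived equivalences for Rational Cherednik algebras}. arXiv:1406.7502.
\bibitem[L2]{L2} I. Losev, {\it Derived equivalences for Symplectic reflection algebras}. arXiv:1704.05144.
\bibitem[L3]{L3} I. Losev, {\it Proof of Varagnolo--Vasserot conjecture on cyclotomic categories $\OCat$}. arXiv:1305.4894.
\bibitem[R]{R} R. Rouquier, {\it $q$-Schur algebras and complex reflection groups}. Mosc. Math. J. 8 (2008), 119--158.
\bibitem[RSVV]{RSVV} R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot, {\it Categorifications and cyclotomic rational double affine Hecke algebras}. Invent. Math. 204 (2016), 671--786.
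\end{thebibliography}
\end{document}
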